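\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs,a4wide}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Hg}{\mathscr{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{Discrete Hilbert transforms, curvature, and lacunarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Weighted discrete Hilbert transforms $(a_n)\mapsto\sum_n a_nv_n/(z-\gamma_n)$
are studied for arbitrary sequences $\Gamma=(\gamma_n)$ in the plane. It is
shown that every bounded transform from $\ell^2_v$ to a space $L^2(\mu)$
determines an explicit measure that has linear growth and satisfies the Menger
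curvature condition. For a Bessel sequence of reproducing kernels, this measure
assigns to each point its distance from $\Gamma$, whatever the weights. The
condition is sharp: it describes exactly how far from $\Gamma$ a Riesz basis can
lie. It is also shown that a Muckenhoupt type condition describes the bounded
transforms for all weights if and only if $\Gamma$ is lacunary of finite order.
For real $\Gamma$, these are precisely the sequences for which Cohn's conjecture
on Carleson measures holds for all weights.
\end{abstract}
\maketitle

\section{Introduction and main results}

Belov, Mengestie, and Seip proved in \cite{BMS0} that a discrete Hilbert
transform can be unitary only if its nodes lie on a line or a circle. In
\cite{BMS} they asked when such a transform is bounded, surjective, or
invertible, and they obtained answers for nodes that grow exponentially. The
present paper treats arbitrary nodes in the plane. We find the geometric
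condition that replaces lines and circles when unitarity is relaxed, and we
determine exactly how sparse the nodes must be for the boundedness criterion of
\cite{BMS} to hold.

Let $\Gamma=(\gamma_n)$ be a sequence of distinct complex numbers, let $v=(v_n)$
be a sequence of positive weights, and put $\sigma=\sum_n v_n\delta_{\gamma_n}$,
so that $\ell^2_v=L^2(\sigma)$. For this or any other nonzero positive measure
$\sigma$, we write
\[
H_\sigma f(z)=\int\frac{f(t)\,d\sigma(t)}{z-t},\qquad
P(z)=\int\frac{d\sigma(t)}{|z-t|^2}.
\]
The transform $H_\sigma$ is defined on the set where $P<\infty$, and $\mu$ will
always be a positive measure carried by that set. If
$\mu=\sum_jw_j\delta_{\lambda_j}$, then we obtain the two weight transform
$H_{(\Gamma,v);(\Lambda,w)}:\ell^2_v\to\ell^2_w$. The numbers
$w_j=1/P(\lambda_j)$ are called the \emph{Bessel weights} of $\Lambda$. Up to
bounded factors, they are the only weights for which the transform can be both
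bounded and surjective.

Let $R(x,y,z)$ be the radius of the circle through three points. We say that a
measure $\nu$ satisfies the \emph{curvature condition with constant $A$} if
\begin{equation}\label{curv}
\nu(D)\le Ar\qquad\text{and}\qquad
\iiint_{D^3}\frac{d\nu(x)\,d\nu(y)\,d\nu(z)}{R(x,y,z)^2}\le A^2\nu(D)
\end{equation}
for every disk $D$, where $r$ is the radius of $D$. This condition excludes
atoms, so we need to regularize. Given a measure $\tau$ and a positive function
$\varrho$, we let $\widetilde\tau$ be the measure obtained by spreading the mass
at each point $z$ uniformly over the disk $D(z,\varrho(z)/8)$.

Our main result reads as follows.

\begin{theorem}\label{main}
Let $\sigma$ be a positive measure in the plane, and suppose that $H_\sigma$ is
bounded from $L^2(\sigma)$ to $L^2(\mu)$ with norm $B$. Set
\[
\varrho(z)=\dist(z,\supp\sigma)\qquad\text{and}\qquad
d\tau(z)=\varrho(z)P(z)\,d\mu(z).
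\]
Then $\widetilde\tau$ satisfies the curvature condition with constant $CB^2$,
where $C$ is absolute.
\end{theorem}

Nothing is assumed about the size or regularity of the two measures. For Bessel
weights, both weight sequences cancel, and
\begin{equation}\label{tauB}
\tau=\sum_j\dist(\lambda_j,\Gamma)\,\delta_{\lambda_j}.
\end{equation}
Thus a bounded transform with Bessel weights, and in particular a surjective or
invertible one, imposes a purely geometric restriction on the pair
$(\Gamma,\Lambda)$.

It was found in \cite{BMS} that, for the sparse sequences studied there,
invertibility forces $\Lambda$ to be a perturbation of $\Gamma$. The next
theorem describes the possible sizes of the perturbation in general, and it
shows that Theorem~\ref{main} is sharp.

\begin{theorem}\label{inv}
Let $0<\varrho_n\le\inf_{m\ne n}|\gamma_m-\gamma_n|$. The following are
equivalent.
\begin{itemize}
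\item[(a)] There are a weight sequence $v$ and a measure $\mu$ with
$\dist(\gamma_n,\supp\mu)\gtrsim\varrho_n$ such that
$H_\sigma:\ell^2_v\to L^2(\mu)$ is bounded and bounded below.
\item[(b)] There are $v$, $\Lambda$, and $w$ with
$\dist(\gamma_n,\Lambda)\simeq\varrho_n$ such that $H_{(\Gamma,v);(\Lambda,w)}$
is bounded and invertible.
\item[(c)] The matrix with entries $\sqrt{\varrho_m\varrho_n}/(\gamma_m-\gamma_n)$
for $m\neq n$ and zero diagonal is bounded on $\ell^2$.
\item[(d)] The measure $\widetilde\tau$, where
$\tau=\sum_n\varrho_n\delta_{\gamma_n}$ and $\varrho(\gamma_n)=\varrho_n$,
satisfies the curvature condition.
\end{itemize}
\end{theorem}

For real $\Gamma$, statement (c) always holds; it is the weighted Hilbert
inequality of Montgomery and Vaughan \cite{MoV}. Recall that a curve is
\emph{Ahlfors regular} if its length in every disk is at most a constant times
the radius. The following is a counterpart of the theorem of \cite{BMS0} for
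invertible transforms.

\begin{corollary}\label{curves}
Suppose that $\inf_{m\ne n}|\gamma_m-\gamma_n|>0$ and
$\sup_n|\gamma_{n+1}-\gamma_n|<\infty$. There exists a bounded invertible
transform $H_{(\Gamma,v);(\Lambda,w)}$ with $\dist(\Gamma,\Lambda)>0$ if and only
if $\Gamma$ lies on an Ahlfors regular curve.
\end{corollary}

The second inequality in \eqref{curv} cannot be dropped, as the familiar
four-corner set shows.

\begin{example}
Let $\Gamma$ consist of all finite sums $\sum_{k\ge0}a_k4^k$ with
$a_k\in\{0,1,i,1+i\}$, and take $\varrho_n=1$. A disk of radius $r\ge1$ contains
$O(r)$ points of $\Gamma$. Among the first $4^N$ points, however, the triples
taken from three different corners at a given scale contribute $\gtrsim4^N$ to
the integral in \eqref{curv}, and there are $N$ scales. So (d) fails. Whatever
the weights, every invertible transform on $\Gamma$ has
$\dist(\Gamma,\Lambda)=0$.
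\end{example}

We turn to sufficient conditions for boundedness. The criterion of
\cite[Theorem~1.1]{BMS} has a natural form for arbitrary $\Gamma$, namely the
finiteness of
\[
\A(\sigma,\mu)=\sup_{a\in\CC,\ r>0}\left(
\sigma(\overline D(a,r))\int_{|z-a|\ge2r}\frac{d\mu(z)}{|z-a|^2}
+\mu(\overline D(a,r))\int_{|t-a|\ge2r}\frac{d\sigma(t)}{|t-a|^2}\right).
\]
A second natural condition is obtained by testing on the functions
\[
k_\zeta(z)=\int\frac{d\sigma(t)}{(z-t)(\overline\zeta-\overline t)}.
\]
We let $\mathcal T(\sigma,\mu)$ be the supremum of
$P(\zeta)^{-1}\int|k_\zeta|^2d\mu$ over all $\zeta$ with $P(\zeta)<\infty$.

A \emph{configuration of depth $0$} is a single point. A \emph{configuration of
depth $k+1$} is the union of two configurations $E_0$ and $E_1$ of depth $k$,
called its halves, such that
\begin{equation}\label{sep}
\dist(E_0,E_1)>100\max(\diam E_0,\diam E_1).
\end{equation}
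The \emph{order} of $\Gamma$ is the supremum of the depths of the configurations
it contains.

\begin{theorem}\label{sparse}
For a sequence $\Gamma$ in the plane, the following are equivalent.
\begin{itemize}
\item[(a)] $\Gamma$ has finite order.
\item[(b)] For all $v$ and $\mu$, the transform $H_\sigma:\ell^2_v\to L^2(\mu)$
is bounded if and only if $\A(\sigma,\mu)<\infty$.
\end{itemize}
If $\Gamma$ is real, they are also equivalent to the following.
\begin{itemize}
\item[(c)] For all $v$ and $\mu$, the transform is bounded if and only if
$\mathcal T(\sigma,\mu)<\infty$.
\end{itemize}
If $\Gamma$ has order $N$, then
$\A(\sigma,\mu)\lesssim\|H_\sigma\|^2\lesssim(N+1)^2\A(\sigma,\mu)$ with absolute
constants.
\end{theorem}

\begin{example}
If $\inf_n|\gamma_{n+1}/\gamma_n|>1$, then $\Gamma$ has finite order. Indeed, one
half of any configuration of positive depth lies in an annulus $r\le|z|\le2r$,
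and such annuli contain boundedly many points of $\Gamma$. If instead
$\gamma_n\nearrow\infty$ and $\gamma_{n+1}/\gamma_n\to1$, then dilates of
$\Gamma$ approximate every finite subset of $[1,2]$, and the order is infinite.
The exponential growth assumed in \cite{BMS} is therefore not an artifact of the
proof.
\end{example}

Two limitations should be stated. Theorem~\ref{inv} concerns the existence of
weights; it does not describe the invertible transforms with prescribed weights.
Also, Theorem~\ref{main} says nothing about the part of $\mu$ that lies on the
support of $\sigma$.

As for notation, $U\lesssim V$ means that $U\le CV$ for a constant $C$, and
$U\simeq V$ means that $U\lesssim V\lesssim U$. In Sections~\ref{seccurv} and
\ref{secbdd}, all such constants are absolute. For a kernel $K$ and a measure
$\nu$, we write $\|K\|_\nu$ for the norm of the integral operator with kernel $K$
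on $L^2(\nu)$. Note that $\|K\|_{\nu'}\le c\|K\|_\nu$ when $\nu'\le c\nu$.

\section{Systems of reproducing kernels and earlier work}

\subsection{Spaces with a Riesz basis of reproducing kernels}
Let $\Hg(\Gamma,v)$ be the range of $H_\sigma$, with the norm inherited from
$\ell^2_v$. Its reproducing kernels are the functions $k_\zeta$, and
$\|k_\zeta\|^2=P(\zeta)$. By \cite[Section~2]{BMS}, every Hilbert space of
functions that allows division by zeros and has a Riesz basis of normalized
reproducing kernels is of this form, up to a multiplier and an equivalent norm.
When $\gamma_n\to\infty$, these are the Cauchy--de Branges spaces; see
\cite{ABB,Ba}. The transform with Bessel weights is bounded exactly when the
normalized kernels at $\Lambda$ form a Bessel sequence, and invertible exactly
when they form a Riesz basis.

By \eqref{tauB}, Theorem~\ref{main} therefore applies to every Bessel sequence
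in every such space. Its first inequality is a Carleson type condition:
\begin{equation}\label{carl}
\sum_{\lambda_j\in D}\dist(\lambda_j,\Gamma)\lesssim B^2r
\end{equation}
for every disk $D$ of radius $r$ that meets $\Gamma$. This is an obstruction to
the existence of Riesz bases. For instance, a Riesz basis $\Gamma$ in the
classical Fock space would be uniformly discrete. Choosing in each unit square
of a grid a point at distance $\gtrsim1$ from $\Gamma$, we would get a Bessel
sequence violating \eqref{carl}. This recovers a theorem of Seip \cite{S}.

\subsection{De Branges spaces and model subspaces}
Real sequences $\Gamma$ correspond to model subspaces of $H^2$ with a Clark
basis, and in particular to de Branges spaces. Cohn \cite{Co} conjectured that
the Carleson measures of a model subspace can be recognized by testing on
reproducing kernels. Nazarov and Volberg \cite{NV} disproved this.
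Theorem~\ref{sparse} identifies the real sequences that carry a counterexample:
they are those of infinite order.

\subsection{Relation to earlier work}
When one of the measures lives on a line, boundedness has been characterized by
Muckenhoupt and testing conditions \cite{LSSU,L,H,LSSUW}, and this has been
extended to $C^{1,\mathrm{Dini}}$ curves \cite{LSSW}. The Feichtinger conjecture,
another theme of \cite{BMS}, follows from \cite{MSS}. These results do not
address the geometry of the nodes.

For a single measure, the link between the Cauchy transform and curvature is due
to Melnikov and Verdera \cite{Me,MV}, Nazarov, Treil, and Volberg \cite{NTV}, and
Tolsa \cite{T1}. We use their results, and Theorem~\ref{main} may be seen as a
two weight version of the necessity of the curvature condition. It cannot be
obtained by moving $\mu$ onto $\Gamma$ and interpolating, because two weight
bounds are unstable under small displacements of the points. Instead, we split
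$\mu$ according to the size of $\varrho P$ and use antisymmetry to reduce the
problem to a triangular array of blocks, on which the two weight bound gives
geometric decay.

The order of a set is a variant of the lacunary order of Sj\"ogren and Sj\"olin
\cite{SS} and of Bateman's splitting number \cite{Bat}, and
Theorem~\ref{sparse} is analogous to Bateman's dichotomy for directional maximal
operators. Our counterexample is patterned on the Cantor construction in
\cite{LSU}.

\section{The curvature condition}\label{seccurv}

\subsection{Known results}
Let $\mathcal C(x,x')=1/(x-x')$. Let $g(\nu)$ be the best constant in the first
inequality of \eqref{curv}, and let $\kappa(\nu)$ be the best constant in
\eqref{curv}. We use three facts.

\begin{itemize}
\item[(F1)] If $\nu$ has compact support and bounded density, then the triple
integral in \eqref{curv} equals
$6\int_D\big|\int_D\mathcal C(x,x')\,d\nu(x')\big|^2d\nu(x)$, by Melnikov's
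identity \cite{Me,MV}. Hence $\kappa(\nu)\lesssim g(\nu)+\|\mathcal C\|_\nu$.
\item[(F2)] The truncated Cauchy operators on $L^2(\nu)$ have norms
$\lesssim\kappa(\nu)$ \cite{NTV,T1}. In particular,
$\|\mathcal C\|_{\nu'}\lesssim\kappa(\nu)$ for every $\nu'\le\nu$ with compact
support and bounded density.
\item[(F3)] Suppose that $g(\nu)\le A$, and that every square $Q$ contains a set
$G$ with $\nu(G)\ge\nu(Q)/4$ on which the truncated Cauchy operators on
$L^2(\nu|_G)$ have norms at most $A$. Then those on $L^2(\nu)$ have norms
$\lesssim A$. This is the big pieces theorem \cite[Theorems 2.21 and 2.22]{T2}.
\end{itemize}

\subsection{A truncated Cauchy kernel}\label{trunc}
In this subsection, $\tau$ is a finite measure with compact support $S$, and
$\varrho$ is a positive function on $S$ with
$|\varrho(z)-\varrho(\zeta)|\le|z-\zeta|$. Two points of $S$ are \emph{close} if
\[
|z-\zeta|\le\tfrac13\max(\varrho(z),\varrho(\zeta)),
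\]
and \emph{far} otherwise. Put
$\Delta(z,\zeta)=|z-\zeta|+\varrho(z)+\varrho(\zeta)$. Close points satisfy
$\varrho(z)\simeq\varrho(\zeta)$ and $|z-\zeta|\le\varrho(z)/2$, while far points
satisfy $|z-\zeta|\simeq\Delta(z,\zeta)$.

Let $W(z,\zeta)$ be $1/(z-\zeta)$ for far points and $0$ for close points, and set
\begin{gather*}
\Pi(z,\zeta)=\frac{\varrho(z)+\varrho(\zeta)}{\Delta(z,\zeta)^2},\\
L=\sup_{z\in S,\ r\ge\varrho(z)}\frac{\tau(\overline D(z,r))}{r},\qquad
b=\sup_{z\in S}\frac{\tau(\{\zeta:\zeta\text{ is close to }z\})}{\varrho(z)}.
\end{gather*}
Note that $L$ is finite.

\begin{lemma}\label{poisson}
We have $\|\Pi\|_\tau\lesssim L$.
\end{lemma}

\begin{proof}
Let $Mf(z)=\sup_{r\ge\varrho(z)}r^{-1}\int_{\overline D(z,r)}|f|\,d\tau$. Clearly
$Mf\le L\|f\|_\infty$, and the $5r$-covering lemma gives
$\tau(\{Mf>s\})\le5L\|f\|_1/s$. By interpolation, $M$ has norm $\lesssim L$ on
$L^2(\tau)$. Summing over dyadic annuli, we find that
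\[
\int\frac{\varrho(z)|f(\zeta)|}{\Delta(z,\zeta)^2}\,d\tau(\zeta)\lesssim Mf(z).
\]
The kernel $\Pi$ is the sum of the kernel appearing here and its transpose.
\end{proof}

\begin{lemma}\label{growth}
If $z_0\in S$, $r\ge\varrho(z_0)$, and $E\subset S\cap\overline D(z_0,r)$, then
$\tau(E)\le2r(\|W\|_{\tau|_E}+b)$.
\end{lemma}

\begin{proof}
Since $W$ is antisymmetric, the integral
$\iint_{E\times E}(z-z_0)W(z,\zeta)\,d\tau(\zeta)\,d\tau(z)$ is half the measure
of the set of far pairs in $E\times E$. Because $\varrho\le2r$ on $E$, it is at
least $\frac12\tau(E)(\tau(E)-2br)$. It is also at most
$r\|W\|_{\tau|_E}\tau(E)$.
\end{proof}

To compare $\tau$ with $\widetilde\tau$, let $D_z=D(z,\varrho(z)/8)$. Equip
$\Omega=\{(z,x):z\in S,\ x\in D_z\}$ with the measure $\widehat\tau$ obtained by
integrating normalized area on $D_z$ against $d\tau(z)$. For a Borel set
$U\subset\Omega$, let $\tau_U$ and $\widetilde\tau_U$ be the $z$-marginal and the
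$x$-marginal of $\widehat\tau|_U$. Thus $\tau_\Omega=\tau$ and
$\widetilde\tau_\Omega=\widetilde\tau$, and $\widetilde\tau$ has bounded density.

\begin{lemma}\label{compare}
We have $g(\widetilde\tau)\simeq L$ and, for every $U$,
\[
\big|\,\|W\|_{\tau_U}-\|\mathcal C\|_{\widetilde\tau_U}\big|\lesssim L.
\]
\end{lemma}

\begin{proof}
If $r\ge\varrho(z)$, then $\tau(\overline D(z,r))\le\widetilde\tau(D(z,2r))$, so
$L\lesssim g(\widetilde\tau)$. Conversely, consider the points $z$ for which $D_z$
meets a given disk $D(a,r)$. Those with $\varrho(z)\le8r$ lie within distance $4r$
of one another and have total mass at most $8Lr$. The others satisfy
$|z-a|\le\varrho(z)/4$. If $z_1$ is one of them, then they all lie in
$\overline D(z_1,\varrho(z_1))$ and have $\varrho(z)\simeq\varrho(z_1)$. They
contribute $\lesssim L\varrho(z_1)\cdot r^2/\varrho(z_1)^2\lesssim Lr$ to
$\widetilde\tau(D(a,r))$.

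Next, regard $W(z,z')$ and $\mathcal C(x,x')$ as kernels on
$L^2(\widehat\tau|_U)$. Each depends on one coordinate only, so their norms are
$\|W\|_{\tau_U}$ and $\|\mathcal C\|_{\widetilde\tau_U}$. When $z$ and $z'$ are
far, $|x-x'|\ge|z-z'|/4$, and the kernels differ by $\lesssim\Pi(z,z')$. When they
are close, the difference has modulus $1/|x-x'|$, whose mean over $x'\in D_{z'}$
is $\lesssim1/\varrho(z)$. Lemma~\ref{poisson} and Schur's test show that both
parts of the difference have norm $\lesssim L$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
By homogeneity, we may assume that $B=1$. By monotone convergence, we may assume
that $\mu$ is supported in a compact subset of $\{\varrho>0\}$. We write
$\theta=\varrho P$, so that $d\tau=\theta\,d\mu$.

The function $k_\zeta$ is the transform of
$t\mapsto1/(\overline\zeta-\overline t)$, and hence
\begin{equation}\label{ktest}
\int|k_\zeta|^2\,d\mu\le P(\zeta).
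\end{equation}
If $|z-\zeta|\le\varrho(\zeta)/2$, then
$\operatorname{Re}[(\zeta-t)/(z-t)]\ge2/3$ for $t\in\supp\sigma$. Therefore
$\operatorname{Re}k_\zeta(z)\ge\frac23P(\zeta)$, and \eqref{ktest} gives
$\mu(\overline D(\zeta,\varrho(\zeta)/2))\lesssim1/P(\zeta)$. Since
$\theta\simeq\theta(\zeta)$ on this disk, $\tau$ is finite and
\begin{equation}\label{bb}
b\lesssim1.
\end{equation}
So Subsection~\ref{trunc} applies. The main step is the following lemma, in which
the square root is essential.

\begin{lemma}\label{key}
For every measure $\tau'\le\tau$, there is a set $E$ such that
$\tau'(E)\ge\tau'(\CC)/2$ and $\|W\|_{\tau'|_E}\lesssim\sqrt{1+L}$.
\end{lemma}

\begin{proof}
Write $d\tau'=\theta\,d\mu'$ with $\mu'\le\mu$, and let
$m(z)=\int\Pi(z,\zeta)\,d\tau'(\zeta)$. By Lemma~\ref{poisson},
$\int m\,d\tau'\lesssim L\tau'(\CC)$. Hence $m\lesssim L$ on a set $E$ carrying at
least half of the mass of $\tau'$. Split $E$ into the sets
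\[
E_k=\{z\in E:\ 2^k\le\theta(z)<2^{k+1}\},\qquad k\in\mathbb Z.
\]
Let $f$ be a unit vector in $L^2(\tau')$ supported in $E_k$, and put
$Wf(z)=\int W(z,\zeta)f(\zeta)\,d\tau'(\zeta)$. We claim that
\begin{equation}\label{claim}
\int_E|Wf|^2\,d\mu'\lesssim2^{-k}(1+L).
\end{equation}
Granting this, we see that the block of $W$ acting from $L^2(\tau'|_{E_k})$ to
$L^2(\tau'|_{E_l})$ has norm $\lesssim2^{(l-k)/2}\sqrt{1+L}$. By antisymmetry, its
norm is unchanged when $k$ and $l$ are interchanged. The norm is therefore
$\lesssim2^{-|k-l|/2}\sqrt{1+L}$, and the lemma follows by summing over $k-l$.

To prove \eqref{claim}, set
\[
h_\zeta(z)=\frac1{P(\zeta)}\int\frac{d\sigma(t)}{|\zeta-t|^2(z-t)}.
\]
Then $|h_\zeta(z)|\le1/\varrho(z)$. Partial fractions give
$P(\zeta)-k_\zeta(z)=(z-\zeta)P(\zeta)h_\zeta(z)$, that is,
\[
\frac1{z-\zeta}=h_\zeta(z)+\frac{k_\zeta(z)}{P(\zeta)(z-\zeta)}.
\]
Consequently, $Wf=H_\sigma f_0+f_1-f_2$, where
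\begin{gather*}
f_0(t)=\int\frac{f(\zeta)\,d\tau'(\zeta)}{P(\zeta)|\zeta-t|^2},\qquad
f_1(z)=\int_{\zeta\text{ far from }z}
\frac{k_\zeta(z)f(\zeta)}{P(\zeta)(z-\zeta)}\,d\tau'(\zeta),\\
f_2(z)=\int_{\zeta\text{ close to }z}h_\zeta(z)f(\zeta)\,d\tau'(\zeta).
\end{gather*}
We estimate the three terms separately.

For $t\in\supp\sigma$, one of $|\zeta-t|$ and $|\zeta'-t|$ is at least
$\Delta(\zeta,\zeta')/4$. Since $1/P\le2^{-k}\varrho$ on $E_k$, it follows for
$\zeta,\zeta'\in E_k$ that
\[
\frac1{P(\zeta)P(\zeta')}\int\frac{d\sigma(t)}{|\zeta-t|^2|\zeta'-t|^2}
\le\frac{16}{\Delta(\zeta,\zeta')^2}
\left(\frac1{P(\zeta)}+\frac1{P(\zeta')}\right)
\lesssim2^{-k}\Pi(\zeta,\zeta').
\]
By the boundedness of $H_\sigma$ and Lemma~\ref{poisson},
\[
\int|H_\sigma f_0|^2\,d\mu'\le\int|f_0|^2\,d\sigma\lesssim2^{-k}L.
\]

The Cauchy--Schwarz inequality gives
\[
|f_1(z)|^2\le
\int_{\zeta\text{ far from }z}\frac{\varrho(\zeta)\,d\tau'(\zeta)}{|z-\zeta|^2}
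\int\frac{|k_\zeta(z)|^2|f(\zeta)|^2}{\varrho(\zeta)P(\zeta)^2}\,d\tau'(\zeta).
\]
For $z\in E$, the first factor is $\lesssim m(z)\lesssim L$. Integrating in $z$
and using \eqref{ktest}, we get
\[
\int_E|f_1|^2\,d\mu'\lesssim L\int\frac{|f|^2}{\theta}\,d\tau'\le2^{-k}L.
\]

Finally, \eqref{bb} and Schur's test give $\int|f_2|^2\,d\tau'\lesssim1$. Close
points have comparable values of $\theta$, so $\theta\simeq2^k$ wherever
$f_2\ne0$. Thus $\int|f_2|^2\,d\mu'\lesssim2^{-k}$, and \eqref{claim} is proved.
\end{proof}

We first apply Lemma~\ref{key} to $\tau'=\tau|_{\overline D(z_0,r)}$, where
$z_0\in S$ and $r\ge\varrho(z_0)$. By Lemma~\ref{growth} and \eqref{bb},
\[
\tau(\overline D(z_0,r))\le2\tau'(E)\lesssim r\sqrt{1+L}.
\]
Taking the supremum, we obtain $L\lesssim\sqrt{1+L}$. Since $L$ is finite,
$L\lesssim1$, and so $g(\widetilde\tau)\lesssim1$.

Now let $Q$ be a square, and put $U_0=\{(z,x)\in\Omega:x\in Q\}$. Apply
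Lemma~\ref{key} to $\tau'=\tau_{U_0}$, and let $U=\{(z,x)\in U_0:z\in E\}$. By
Lemma~\ref{compare}, $\|\mathcal C\|_{\widetilde\tau_U}\lesssim1$. Here
$d\widetilde\tau_U=\phi\,d\widetilde\tau$ with $0\le\phi\le1_Q$ and
$\int\phi\,d\widetilde\tau\ge\widetilde\tau(Q)/2$. The set $G=\{\phi\ge1/4\}$
therefore satisfies
\[
\widetilde\tau(G)\ge\widetilde\tau(Q)/4\qquad\text{and}\qquad
\|\mathcal C\|_{\widetilde\tau|_G}\lesssim1.
\]
By (F1) and (F2), the truncated operators on $L^2(\widetilde\tau|_G)$ also have
norms $\lesssim1$. Hence (F3) gives $\|\mathcal C\|_{\widetilde\tau}\lesssim1$,
and (F1) gives $\kappa(\widetilde\tau)\lesssim1$. This proves the theorem. \qed

For later use, we note that Lemma~\ref{compare} and \eqref{bb} now yield
\begin{equation}\label{Wbound}
\|W\|_\tau+b\lesssim B^2.
\end{equation}

\section{The invertibility problem}

\subsection{Proof of Theorem~\ref{inv}}
Let $\tau=\sum_n\varrho_n\delta_{\gamma_n}$. We have
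$|\varrho_m-\varrho_n|\le|\gamma_m-\gamma_n|$, and distinct points of $\Gamma$ are
far. So Subsection~\ref{trunc} applies to every finite subsequence, with $b=1$,
and $\|W\|_\tau$ is the norm of the corresponding section of the matrix in (c).

\emph{(c) $\Leftrightarrow$ (d).} If (c) holds, then Lemma~\ref{growth} bounds $L$
uniformly over all finite subsequences. Lemma~\ref{compare}, (F1), and monotone
convergence then give (d). If (d) holds, then Lemma~\ref{compare} and (F2) give
(c).

\emph{(c) $\Rightarrow$ (b).} Let $0<\varepsilon<1/2$. Choose any points
$\lambda_n$ with $|\lambda_n-\gamma_n|=\varepsilon\varrho_n$, and put
$v_n=\varrho_n$ and $w_n=\varepsilon^2\varrho_n$. The $\lambda_n$ are distinct, and
$\dist(\gamma_n,\Lambda)=\varepsilon\varrho_n$. In the standard orthonormal bases,
the transform has entries
$\varepsilon\sqrt{\varrho_j\varrho_n}/(\lambda_j-\gamma_n)$. Its diagonal entries
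have modulus one, and for $j\ne n$ we have
\[
\left|\frac1{\lambda_j-\gamma_n}-\frac1{\gamma_j-\gamma_n}\right|
\le\frac{2\varepsilon\varrho_j}{|\gamma_j-\gamma_n|^2}
\lesssim\varepsilon\,\Pi(\gamma_j,\gamma_n).
\]
By (c) and Lemmas~\ref{poisson} and \ref{growth}, the off-diagonal part has norm
$O(\varepsilon)$. The transform is therefore invertible when $\varepsilon$ is
small.

\emph{(b) $\Rightarrow$ (a).} Take $\mu=\sum_jw_j\delta_{\lambda_j}$.

\emph{(a) $\Rightarrow$ (c).} By transposition, $H_\mu$ is bounded from $L^2(\mu)$
to $L^2(\sigma)$. Testing $H_\sigma$ on the coordinate vectors gives
$v_n\int|z-\gamma_n|^{-2}d\mu(z)\simeq1$. We apply Theorem~\ref{main} with the
roles of $\sigma$ and $\mu$ interchanged. The function $\varrho$ of that theorem
takes the values $\varrho_n'=\dist(\gamma_n,\supp\mu)\gtrsim\varrho_n$, and the
measure $\tau$ of that theorem has masses comparable to $\varrho_n'$.

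By \eqref{Wbound}, the part of the matrix in (c) corresponding to pairs that are
far with respect to $\varrho'$ is bounded. By the bound on $b$ in \eqref{Wbound},
each $\gamma_n$ is close to only boundedly many points of $\Gamma$. The entries
of the matrix have modulus at most one, so the remaining part is bounded as
well. \qed

\subsection{Proof of Corollary~\ref{curves}}
Take $\varrho_n=\varrho_0:=\inf_{m\ne l}|\gamma_m-\gamma_l|$. If the transform
exists, then (a) holds, and hence so does (d). Every disk of radius $r\ge1$
therefore contains $O(r)$ points of $\Gamma$. Since the steps are bounded, the
polygonal line through $\gamma_1,\gamma_2,\dots$ is Ahlfors regular.

Conversely, suppose that $\Gamma$ lies on an Ahlfors regular curve. Each disk
$D(\gamma_n,\varrho_0/8)$ contains a subset $I_n$ of the curve of length
$\varrho_0/8$. These sets are disjoint, so $L$ is bounded uniformly over finite
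subsequences. By David's theorem \cite{D}, the truncated Cauchy operators are
uniformly bounded in $L^2$ of arc length on the curve. Compress such an operator,
with a small truncation parameter, to the normalized indicator functions of the
sets $I_n$. The result is one eighth of the matrix in (c), up to an error that is
controlled by $\Pi$. So (c) holds by Lemma~\ref{poisson}, and (b) follows. \qed

\section{The boundedness problem}\label{secbdd}

\subsection{Sequences of finite order}
We write $\A=\A(\sigma,\mu)$. If $|t-a|\le r$ and $|z-a|\ge2r$, then
$\operatorname{Re}[(z-a)/(z-t)]\ge2/3$. Testing $H_\sigma$ and its transpose on
indicator functions of subsets of $\overline D(a,r)$ of finite measure, we obtain
$\A\lesssim\|H_\sigma\|^2$ for every $\Gamma$.

For the converse, we use Muckenhoupt's form of Hardy's inequality \cite{Mu,H}.
For measures $\alpha$ on $[0,\infty)$ and $\beta$ on $(0,\infty)$, the operator
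$f\mapsto\int_{[0,s]}f\,d\alpha$ from $L^2(\alpha)$ to $L^2(\beta)$ has squared
norm $\lesssim\sup_{r>0}\alpha([0,r])\beta([r,\infty))$.

\begin{lemma}\label{hardy}
Let $a\in\CC$ and $R\ge1$. The kernel that equals $1/|z-t|$ when
$|z-a|+|t-a|\le R|z-t|$ and vanishes otherwise defines an operator from
$L^2(\sigma)$ to $L^2(\mu)$ of norm at most $C(R)\sqrt\A$.
\end{lemma}

\begin{proof}
Where $|z-a|\ge2|t-a|$, the kernel is at most $2/|z-a|$, and Hardy's inequality
applies. The region $|t-a|\ge2|z-a|$ is handled by transposition.

In the remaining region, suppose that $2^j\le|t-a|<2^{j+1}$. Then
$2^{j-1}<|z-a|<2^{j+2}$, and $|z-t|\ge2^j/R$ on the support of the kernel. Cover
the annulus containing $t$ by $O(R^2)$ disks of radius $2^j/(3R)$. The part of
the operator with $t$ in one such disk has Hilbert--Schmidt norm at most
$2\sqrt\A$. The annuli have bounded overlap, and the lemma follows.
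\end{proof}

Suppose that $\Gamma$ has order $N$. We will show that even the positive kernel
$1/|z-t|$ has norm $\lesssim(N+1)\sqrt\A$. We may assume that $\Gamma$ is finite
and that $\mu$ is supported in a compact set disjoint from $\Gamma$. By the
one-third trick, there are four dyadic grids such that any two points $z$ and $t$
lie in a square of one of them with side length $\ell(Q)\simeq|z-t|$. For
$t\in\Gamma$ and $z\in\supp\mu$, only finitely many squares $Q$ occur.

Fix one grid and an integer $0\le k\le N$. Let $\mathcal F$ consist of those of
these squares in the grid for which $\Gamma\cap Q$ has order $k$. The maximal
squares of $\mathcal F$ are disjoint. Let $Q_0$ be one of them, let $Q_*$ be a
smallest member of $\mathcal F$ inside $Q_0$, and pick $a\in Q_*$.

If $Q\in\mathcal F$ and $Q\subset Q_0$, then
$\dist(Q,Q_*)\le100\sqrt2\,\ell(Q)$. Otherwise, configurations of depth $k$ in $Q$
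and $Q_*$ would together form one of depth $k+1$ in $Q_0$. Thus every pair
$(z,t)$ assigned to $Q$ satisfies $|z-a|+|t-a|\lesssim|z-t|$. By
Lemma~\ref{hardy}, the part of the kernel assigned to $\mathcal F$ is dominated
by a block diagonal operator of norm $\lesssim\sqrt\A$. Summing over $k$ and the
four grids, we obtain the estimate in Theorem~\ref{sparse}, and hence
(a) $\Rightarrow$ (b).

\subsection{Testing on reproducing kernels}
Clearly $\mathcal T\le\|H_\sigma\|^2$. To prove (a) $\Rightarrow$ (c), it
therefore suffices to show that $\A\lesssim\mathcal T$ when $\Gamma$ is real. If
$\zeta=x+iy$ with $y>0$ and $\operatorname{Im}z\ge0$, then
\[
\operatorname{Im}\big[(z-\overline\zeta)k_\zeta(z)\big]
=\operatorname{Im}\int\left(\frac1{\overline\zeta-t}-\frac1{z-t}\right)d\sigma(t)
\ge yP(\zeta).
\]
Combining this with the corresponding inequality in the lower half-plane, we get
\[
y^2\int\frac{d\sigma(t)}{(t-x)^2+y^2}\int\frac{d\mu(z)}{|z-x|^2+y^2}
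\lesssim\mathcal T.
\]
Given $a$ and $r$, take $x=\operatorname{Re}a$ and $y=r+|\operatorname{Im}a|$. The
left-hand side then dominates both products in the definition of $\A$. For the
first product, we use that $|\operatorname{Im}a|\le r$ whenever
$\sigma(\overline D(a,r))>0$.

\subsection{A finite example}

\begin{lemma}\label{example}
Every configuration $E$ of depth $2n$, $n\ge1$, carries measures $\sigma$ and
$\mu$ with disjoint supports such that
\[
\A(\sigma,\mu)+\mathcal T(\sigma,\mu)\lesssim1,\qquad
\|H_\sigma\|^2\ge n/4,\qquad \sigma(\CC)\mu(\CC)\lesssim(\diam E)^2.
\]
\end{lemma}

\begin{proof}
We mark some subconfigurations of $E$, starting with $E$ itself in generation
$0$. Let $F$ be marked in generation $g<n$, with halves $F_0$ and $F_1$. We pick a
point $t_F\in F_0$ and mark the two halves of $F_1$, the \emph{children} of $F$,
in generation $g+1$. The marked sets of generation $n$ are single points, and
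$\mu$ gives each of them mass $2^{-n}$. With $r_F=\diam F$, we set
\[
\sigma=\sum_Fv_F\delta_{t_F},\qquad v_F=2^gr_F^2,
\]
the sum being over all marked sets of generation $g<n$. By \eqref{sep}, the halves
of $F$ are at distance at least $0.98r_F$ from each other, and the children of $F$
have diameter at most $10^{-4}r_F$. We have $\mu(F)=\mu(F_1)=2^{-g}$,
$\sigma(F)\lesssim v_F$, and $\sigma(F_1)\lesssim2^g(\diam F_1)^2$. The last
assertion of the lemma follows.

\emph{The norm.} The mass of $\mu$ outside $F$ consists of pieces of size
$2^{-g+i-1}$ at distance at least $100^{2i-1}r_F$ from $F$, where $1\le i\le g$.
So for $a\in F$ we have
\begin{equation}\label{outside}
\int_{\CC\setminus F}\frac{d\mu(z)}{|z-a|}\le\frac{2^{-g}}{50r_F},\qquad
\int_{\CC\setminus F}\frac{d\mu(z)}{|z-a|^2}\lesssim\frac1{v_F}.
\end{equation}
On the other hand, $|\int_{F_1}(z-t_F)^{-1}d\mu(z)|\ge0.9\cdot2^{-g}/r_F$. Hence
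\begin{equation}\label{column}
|H_\mu1(t_F)|\ge\frac{2^{-g}}{2r_F},\qquad
v_F\int\frac{d\mu(z)}{|z-t_F|^2}\lesssim1.
\end{equation}
Testing the transpose on the constant $1$ gives
$\|H_\sigma\|^2\ge\frac14\sum_F2^{-g}=n/4$.

\emph{The kernel test.} Fix $\zeta$ and put $a_F=\sqrt{v_F}/|\zeta-t_F|$. Call $F$
\emph{active} if $\dist(\zeta,F)\le r_F$. The parent of an active set is active,
and two siblings cannot both be active, so the active sets form a chain. We have
the following estimates.
\begin{itemize}
\item If $F$ is active, then $a_F\ge2^{g/2}/2$. If, moreover, $F$ has an active
child or $\zeta\in F_1$, then $a_F\le2\cdot2^{g/2}$.
\item If $F$ is not active, then the sum of $a_G$ over $F$ and its descendants is
$\lesssim2^{g/2}r_F/\dist(\zeta,F)\lesssim\min(2^{g/2},a_F)$.
\end{itemize}
It follows that $\sum_Fa_F\lesssim a_{F'}\le\sqrt{P(\zeta)}$, where $F'$ is the
last active set, or $F'=E$ if there is none. By \eqref{column} and the triangle
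inequality, $\|k_\zeta\|_{L^2(\mu)}\lesssim\sum_Fa_F$. Thus $\mathcal T\lesssim1$.

\emph{The constant $\A$.} Let $D=\overline D(a,r)$, and put
$J=\int_{|z-a|\ge2r}|z-a|^{-2}d\mu(z)$. Let $F$ be the smallest marked set
containing all atoms of $\sigma$ in $D$. If $t_F\in D$, then
$\sigma(D)\lesssim v_F$, and $J\lesssim1/v_F$ by \eqref{column}. Otherwise, $D$
meets both children of $F$, so $r\gtrsim\diam F_1$. Then
$\sigma(D)\lesssim2^g(\diam F_1)^2$, and $J\lesssim2^{-g}/(\diam F_1)^2$ by
\eqref{outside}. In both cases, $\sigma(D)J\lesssim1$.

For the second product, let $F$ be the smallest marked set containing all atoms of
$\mu$ in $D$, and let $\zeta$ be one of these atoms. Then $\mu(D)\le2^{-g}$. By
the two estimates listed above, the atoms $t_G$ for which $G$ is not a proper
descendant of $F$ contribute $\lesssim\sum a_G^2\lesssim2^g$ to
$\int_{|t-a|\ge2r}|t-a|^{-2}d\sigma(t)$. If there are other atoms, then $D$ meets
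both children of $F$, and their total mass is
$\lesssim2^g(\diam F_1)^2\lesssim2^gr^2$. They also contribute $\lesssim2^g$.
\end{proof}

In particular, the factor $(N+1)^2$ in Theorem~\ref{sparse} cannot be replaced by
$o(N)$.

\subsection{Sequences of infinite order}
Suppose that $\Gamma$ has infinite order. We complete the proof of
Theorem~\ref{sparse} by finding $v$ and $\mu$ such that $\A$ and $\mathcal T$ are
finite while $H_\sigma$ is unbounded. Since \eqref{sep} is a strict inequality, we
may move the atoms of $\mu$ off $\Gamma$ before applying Lemma~\ref{example}. Note
also that replacing $(\sigma,\mu)$ by $(s\sigma,\mu/s)$ affects none of the
quantities in that lemma.

We construct pairs $(\sigma_j,\mu_j)$ as in the lemma with $n=j$, and numbers
$\varepsilon_j>0$, such that
$\sigma=\sum_j(\sigma_j+\varepsilon_j\delta_{\gamma_j})$ satisfies
\begin{equation}\label{cross}
\sum_j\iint\frac{d(\sigma-\sigma_j)(t)\,d\mu_j(z)}{|z-t|^2}\le1.
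\end{equation}
Choose the first pair freely and $\varepsilon_1$ small. For $j>1$, let $\sigma'$
and $\mu'$ be the sums constructed so far. Their supports are finite and disjoint;
call their union $Z$.

For every $M\ge2$, there is a configuration $E\subset\Gamma$ of depth $2j$ with
$\dist(E,Z)>M\diam E$. To see this, start with a very deep configuration and
descend to a level with more than $\#Z$ subconfigurations $F$. Their closed
$(\diam F)$-neighborhoods are disjoint, so one of them misses $Z$. Descending
further in that one makes the diameter as small as required.

Let $(\sigma_j,\mu_j)$ be the pair associated with $E$. The set $E$ is at distance
at least $\dist(E,Z)$ from both $\supp\sigma'$ and $\supp\mu'$, and each of its
points is at distance at least $\frac12\dist(\supp\sigma',\supp\mu')$ from one of
them. Hence
\[
\iint\frac{d\sigma'(t)\,d\mu_j(z)}{|z-t|^2}
\iint\frac{d\sigma_j(t)\,d\mu'(z)}{|z-t|^2}
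\le C'\frac{(\diam E)^2}{\dist(E,Z)^2}\le\frac{C'}{M^2},
\]
where $C'$ depends only on $\sigma'$ and $\mu'$. Taking $M$ large and rescaling
the pair, we make each factor at most $2^{-j-2}$. We then choose $\varepsilon_j$
so that $\varepsilon_j\int|z-\gamma_j|^{-2}d(\mu'+\mu_j)(z)\le2^{-j-2}$. This gives
\eqref{cross}.

Put $\mu=\sum_j\mu_j$. Every point of $\Gamma$ has positive weight, and $P$ is
finite at the atoms of $\mu$ by \eqref{cross}. The transform is unbounded because
its norm is at least $\sqrt j/2$ for every $j$. By \eqref{cross},
\[
\|H_\sigma f\|_{L^2(\mu)}^2\le
2\sum_j\|H_{\sigma_j}f\|_{L^2(\mu_j)}^2+2\|f\|_{L^2(\sigma)}^2.
\]
Taking $f(t)=1/(\overline\zeta-\overline t)$, we get
$\mathcal T(\sigma,\mu)\lesssim1$.

Finally, consider either product in the definition of $\A(\sigma,\mu)$, for a
fixed disk. Let $\alpha_j$ be the contribution of $\sigma_j$ to the factor
involving $\sigma$, and let $\beta_j$ be the contribution of $\mu_j$ to the other
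factor. By \eqref{cross}, all terms other than the $\alpha_j\beta_j$ have sum
$\lesssim1$. Moreover, $\alpha_j\beta_j\lesssim1$ for each $j$, and
$(\alpha_i\beta_i)(\alpha_j\beta_j)=(\alpha_i\beta_j)(\alpha_j\beta_i)$. Any
partial sum $X$ of $\sum_j\alpha_j\beta_j$ therefore satisfies
\[
X^2\le\sum_j(\alpha_j\beta_j)^2+\Big(\sum_{i\ne j}\alpha_i\beta_j\Big)^2
\lesssim X+1,
\]
where the sums run over the same indices as $X$. Thus
$\A(\sigma,\mu)\lesssim1$, and both (b) and (c) fail. \qed

\end{document}
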